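\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[An elementary proof of $L^{2}$-flattening on convex graphs]{An elementary proof of $L^{2}$-flattening for uniformly perfect measures on convex graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

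\begin{document}

\begin{abstract}
Algom and Orponen proved that if $\sigma$ is a uniformly perfect measure on a planar $C^{2}$-graph of positive curvature, and $\epsilon > 0$, then $\|\hat{\sigma}\|_{L^{p}(B(R))}^{p} \lesssim R^{\epsilon}$ for some finite $p$. We give a short, self-contained proof which uses no inverse theorem or other additive combinatorics. It also shows that one may take $p = O(\epsilon^{-1}\log(2/\epsilon))$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the average Fourier decay of fractal measures on convex curves. Fix $\varphi \in C^{2}(\R)$ with $\varphi'' > 0$ on $[-2,2]$, and write
\[ \mathbb{P} := \{(x,\varphi(x)) : x \in [-1,1]\}. \]
We consider measures on $\mathbb{P}$ satisfying the following reverse doubling condition, as in \cite{RS,AO}. All balls are open, and $B(R) := B(0,R)$.

\begin{definition}[Uniformly perfect measure]\label{def:UP}
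Let $D > 1$ and $\beta \in (0,1)$. A finite Borel measure $\sigma$ on $\R^{2}$ with $\diam(\spt \sigma) > 0$ is \emph{$(D,\beta)$-uniformly perfect} if
\[ \sigma(B(x,r)) \leq \beta \cdot \sigma(B(x,Dr)) \quad \text{whenever } \spt \sigma \not\subset B(x,Dr). \]
\end{definition}

Our purpose is to give a simple proof of the main theorem of Algom and Orponen \cite[Theorem 1.2]{AO}. The explicit bound \eqref{eq:p} is a by-product of the argument.

\begin{thm}\label{thm:main}
Let $D > 1$ and $\beta,\epsilon \in (0,1)$. There exists $p = p(D,\beta,\epsilon) \geq 1$ such that, if $\sigma$ is a $(D,\beta)$-uniformly perfect probability measure on $\mathbb{P}$ with $\diam(\spt \sigma) \geq \mathfrak{d} > 0$, then
\begin{equation}\label{eq:main} \|\hat{\sigma}\|_{L^{p}(B(R))}^{p} \lesssim_{D,\mathfrak{d},\beta,\epsilon,\varphi} R^{\epsilon}, \qquad R \geq 1. \end{equation}
The exponent $p$ depends on neither $\mathfrak{d}$ nor $\varphi$, and can be chosen to satisfy
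\begin{equation}\label{eq:p} p \lesssim M\log(2M), \quad \text{where} \quad M := \frac{D^{2}}{(1 - \beta)\epsilon}. \end{equation}
\end{thm}

The constant implicit in $\lesssim$ is absolute, unless a dependence is indicated by subscripts or in the text.

\begin{remark}
The statement in \cite{AO} also lists the values $D = 1$ and $\beta = 1$, but the definition of uniform perfectness given there excludes them. For $\beta = 1$ the defining inequality would be empty, and for $D = 1 > \beta$ no measure would satisfy it.
\end{remark}

\subsection{Previous work}

On the line, Rossi and Shmerkin \cite[Corollary 3.6]{RS} showed that the Frostman exponents of the convolution powers of a uniformly perfect measure tend to $1$. They deduced this from Shmerkin's inverse theorem for $L^{q}$-norms \cite{Sh}. In $\R^{d}$, flattening is known for measures which do not concentrate locally near hyperplanes; see Khalil \cite{Kh}, and the recent work of Orponen and Shmerkin \cite{OS}. Measures on a smooth curve do concentrate near its tangent lines. Algom and Khalil \cite{AK} treated lifts of self-similar measures to non-degenerate curves, and the uniformly perfect case in the plane was then settled in \cite{AO}.

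The proof in \cite{AO} applies a localised form of the Rossi--Shmerkin theorem inside thin rectangles to obtain a sumset estimate. After uniformisation and several rounds of pigeonholing, this becomes a small gain in $L^{2}$-norm, which is finally iterated. We keep one idea from that proof: curvature is used through two short arcs with transversal tangents, and a Frostman estimate shows that most pairs of arcs are of this kind. The other steps, including the inverse theorem, are replaced by Lemma \ref{lem:cramer} and Proposition \ref{prop:main}.

The ingredients of our argument have several precedents. Lemma \ref{lem:cramer} is a local form of Cram\'er's condition from probability theory \cite[Chapter XVI]{Fe}, and we combine it with Esseen's concentration inequality \cite{Es}. Dyatlov and Jin \cite{DJ}, following Dolgopyat, exploit a fixed amount of cancellation at every scale for Ahlfors regular measures. Dyatlov and Zahl \cite{DZ} and Cladek and Tao \cite{CT} bound the additive energy of such measures by iterating a gain over a fixed range of scales; on the line, the argument of \cite{CT} is elementary. Adding many small pieces, one scale at a time, is a device used by Hochman \cite{Ho}, through the Berry--Esseen theorem, and for sets by Feng and Wu \cite{FW}. The passage from a bilinear to a linear estimate in Section \ref{s:final} is a crude version of a standard step in restriction theory, see \cite{TVV}. None of these results is needed as a black box.

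\subsection{Proof outline}

Consider first a uniformly perfect measure on the line, and cut it into pieces of length $\rho$, normalised to have unit mass. Such a piece cannot concentrate near an arithmetic progression with gap much smaller than $\rho$. So, ignoring endpoint effects, its Fourier transform is at most some $q < 1$ in modulus for $|\xi| \gg 1/\rho$. For a convolution of $k$ pieces the bound becomes $q^{k}$, and therefore the convolution behaves like a density of size $O(1/\rho)$ down to scale $q^{k}\rho$. On the other hand, its support has length only $k\rho$.

We can thus pass between two scales whose ratio is \emph{exponential} in $k$, at a cost which is \emph{polynomial} in $k$. Repeating this down to scale $\delta$, with $k$ fixed, costs $\delta^{-O((\log k)/k)}$ in total. The endpoint effects are handled by enlarging each interval by a factor $1 + O(1/k)$ and averaging over its position. For $k$ intervals together this loses only a bounded factor.

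In the plane, we run the same argument with $k$ pieces from each of two transversal arcs. No frequency is nearly normal to both arcs, so the gain $q^{k}$ persists. This is Proposition \ref{prop:main}. Theorem \ref{thm:main} follows by expanding $\hat{\sigma}^{2}$ as a sum over pairs of short arcs.

\section{Preliminaries}\label{s:prelim}

We write $\|\nu\|$ for the total mass of a measure $\nu$, $f\nu$ for its push-forward under a map $f$, and $\nu^{\ast k}$ for its $k$-fold convolution. The Fourier transform is $\hat{\nu}(\xi) := \int e^{-ix \cdot \xi} \, d\nu(x)$; the normalisation has no effect on \eqref{eq:main}. For $E \subset \R^{n}$, the open $r$-neighbourhood of $E$ in the maximum norm is denoted
\[ [E]_{r} := E + (-r,r)^{n}. \]
From now on, $\sigma$ is a fixed measure as in Theorem \ref{thm:main}.

\subsection{Geometry of uniformly perfect measures}

Let $\gamma \colon W \to \R^{2}$ parametrise the graph of $\varphi$ over $[-2,2]$ by arc length, from left to right, where $W \subset \R$ is a compact interval. Then $\gamma' = (\cos \vartheta,\sin \vartheta)$ for a $C^{1}$-function $\vartheta \colon W \to (-\pi/2,\pi/2)$ whose derivative, the curvature, is positive. By compactness, there is $A = A(\varphi) \geq 1$ such that
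\begin{equation}\label{eq:curv} |\gamma'(x) - \gamma'(y)| \leq A|x - y| \quad \text{and} \quad |\det(\gamma'(x),\gamma'(y))| \geq |x - y|/A \end{equation}
for all $x,y \in W$. Let $\mu$ be the probability measure on $W$ with $\gamma\mu = \sigma$, regarded as a measure on $\R$. Since $\mathbb{P}$ lies over $[-1,1]$, we have $[\spt \mu]_{1} \subset W$.

We begin with two standard properties of $\mu$, cf. \cite[Section 2.3]{AO}.

\begin{lemma}\label{lem:mu}
Let $s := \log(1/\beta)/\log(2D)$. There is $r_{0} = r_{0}(D,\mathfrak{d},\varphi) > 0$ such that, for all $x \in \spt \mu$,
\begin{align}
\mu(B(x,r)) & \leq \beta \cdot \mu(B(x,2Dr)), && 0 < r \leq r_{0}, \label{eq:UP}\\
\mu(B(x,r)) & \leq (r/r_{0})^{s}, && r > 0. \label{eq:frostman}
\end{align}
\end{lemma}

\begin{proof}
If $x,y \in W$ and $|x - y| \leq 1/A$, then $|\gamma(x) - \gamma(y)| \geq |x - y|/2$ by \eqref{eq:curv}. For all other pairs, $|\gamma(x) - \gamma(y)| \geq c$ for some $c = c(\varphi) > 0$, since $\gamma$ is injective. Let $r \leq r_{0} := \min\{c,\mathfrak{d}/3\}/D$. Then $B(\gamma(x),Dr)$ does not contain $\spt \sigma$, and its preimage under $\gamma$ lies in $B(x,2Dr)$. As $\gamma$ is $1$-Lipschitz,
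\[ \mu(B(x,r)) \leq \sigma(B(\gamma(x),r)) \leq \beta \cdot \sigma(B(\gamma(x),Dr)) \leq \beta \cdot \mu(B(x,2Dr)). \]
Given any $r > 0$, let $j \geq 0$ be the least integer with $(2D)^{j}r > r_{0}$. Applying \eqref{eq:UP} $j$ times gives $\mu(B(x,r)) \leq \beta^{j} = (2D)^{-js} \leq (r/r_{0})^{s}$.
\end{proof}

The next lemma provides all the cancellation we need. Set
\begin{equation}\label{eq:q} a := 1/(8D) \quad \text{and} \quad q := \cos a + \beta(1 - \cos a) \in (0,1). \end{equation}

\begin{lemma}\label{lem:cramer}
Let $I \subset \R$ be an interval, let $\lambda \geq 1/r_{0}$, and let $f \colon I \to \R$ be a $C^{1}$-function with $\lambda \leq |f'| \leq 3\lambda$. Then
\[ \Big| \int_{I} e^{if} \, d\mu \Big| \leq q \cdot \mu([I]_{1/\lambda}). \]
\end{lemma}

\begin{proof}
After adding a constant to $f$, the left hand side equals $\int_{I} \cos f \, d\mu$. Let $G$ be the union of the sets
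\[ G_{j} := \{x \in I \cap \spt \mu : |f(x) - 2\pi j| < a\}, \qquad j \in \Z, \]
and pick a point $x_{j}$ in each non-empty $G_{j}$. Since $|f'| \geq \lambda$, we have $G_{j} \subset B(x_{j},2a/\lambda)$, so \eqref{eq:UP} gives $\mu(G_{j}) \leq \beta \cdot \mu(B(x_{j},1/(2\lambda)))$. Since $|f'| \leq 3\lambda$, the points $x_{j}$ are separated by at least $(2\pi - 2a)/(3\lambda) \geq 1/\lambda$. The balls $B(x_{j},1/(2\lambda))$ are therefore disjoint subsets of $[I]_{1/\lambda}$, and $\mu(G) \leq \beta \cdot \mu([I]_{1/\lambda})$. Finally, $\cos f \leq \cos a$ on $(I \cap \spt \mu) \setminus G$, so
\[ \int_{I} \cos f \, d\mu \leq (\cos a)\mu(I) + (1 - \cos a)\mu(G) \leq q \cdot \mu([I]_{1/\lambda}). \qedhere \]
\end{proof}

\subsection{An auxiliary lemma}

We also use two well-known inequalities, the first of which is Esseen's \cite{Es}.

\begin{lemma}\label{lem:fourier}
If $\nu$ is a finite Borel measure on $\R^{2}$ and $t > 0$, then
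\begin{align}
\sup_{z \in \R^{2}} \nu(B(z,t)) & \lesssim t^{2} \int_{B(1/t)} |\hat{\nu}(\xi)| \, d\xi, \label{eq:esseen}\\
\int_{B(1/t)} |\hat{\nu}(\xi)|^{2} \, d\xi & \lesssim t^{-2}\|\nu\| \sup_{z \in \R^{2}} \nu(B(z,t)). \label{eq:converse}
\end{align}
\end{lemma}

\begin{proof}
Fix an even function $\psi \in C_{c}^{\infty}(B(1))$ with $\hat{\psi} \geq \mathbf{1}_{B(1)}$. For example, take $\psi = g \ast g$, where $g \in C_{c}^{\infty}(B(1/2))$ is even and non-negative with $\int g = 2$. The two left hand sides are bounded using, respectively,
\begin{align*}
\int \hat{\psi}\Big(\frac{x - z}{t}\Big) \, d\nu(x) & = t^{2} \int \psi(t\xi)e^{iz \cdot \xi}\hat{\nu}(\xi) \, d\xi,\\
\int \hat{\psi}(t\xi)|\hat{\nu}(\xi)|^{2} \, d\xi & = (2\pi)^{2}t^{-2} \iint \psi\Big(\frac{x - y}{t}\Big) \, d\nu(x) \, d\nu(y),
\end{align*}
together with $|\psi| \lesssim \mathbf{1}_{B(1)}$.
\end{proof}

\section{Main technical proposition}\label{s:main}

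In this section we place one piece of $\mu$ on a roughly horizontal arc and another on a roughly vertical arc. We show that convolving many copies of the two produces an almost two-dimensional measure. Let $e_{1},e_{2}$ be the standard basis of $\R^{2}$.

\begin{proposition}\label{prop:main}
There is an absolute constant $C_{0} \geq 4$ with the following property. Let $\eta \in (0,1)$, and let $k \geq 1$ be an integer such that
\begin{equation}\label{eq:k} C_{0}k^{4} \leq q^{-\eta k/2}. \end{equation}
Let $0 < \delta \leq \Delta \leq r_{0}$, let $I_{1},I_{2} \subset \R$ be intervals, and write $J_{j} := [I_{j}]_{\Delta}$. Assume that $\Gamma \colon J_{1} \cup J_{2} \to \R^{2}$ is a $C^{1}$-map with
\begin{equation}\label{eq:axes} |\Gamma'(x) - e_{j}| \leq \tfrac{1}{3}, \qquad x \in J_{j}, \, j \in \{1,2\}. \end{equation}
Then, for all $z \in \R^{2}$,
\begin{equation}\label{eq:prop} \big( \Gamma(\mu|_{I_{1}}) \ast \Gamma(\mu|_{I_{2}}) \big)^{\ast k}(B(z,\delta)) \leq q^{-k}(\delta/\Delta)^{2 - \eta}\mu(J_{1})^{k}\mu(J_{2})^{k}. \end{equation}
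\end{proposition}

\begin{proof}
Let $n := 2k$, and let $\m := \mu \times \dots \times \mu$ be the product measure on $\R^{n}$. On the box $\Omega := J_{1}^{k} \times J_{2}^{k}$, define $F(x) := \Gamma(x_{1}) + \dots + \Gamma(x_{n})$. Fix $z \in \R^{2}$. The left hand side of \eqref{eq:prop} equals $\m(E)$, where
\[ E := \{x \in I_{1}^{k} \times I_{2}^{k} : F(x) \in B(z,\delta)\}. \]
We will show that $\m([E]_{r})$ grows at least like $r^{2 - \eta}$ as $r$ increases from $\delta$ to $\Delta$. The first step is an estimate inside one cube.

\begin{claim}\label{c:cube}
Let $Q = U_{1} \times \dots \times U_{n}$ be an open cube of side length $2\rho$, where $0 < \rho \leq \Delta$. Assume that $Q^{+} := [Q]_{\rho/n} \subset \Omega$. Then
\[ \m(\{x \in Q : F(x) \in B(z,t)\}) \lesssim \big( (nt/\rho)^{2} + q^{k} \big) \, \m(Q^{+}), \qquad t > 0. \]
\end{claim}

\begin{proof}
The Fourier transform of $\omega := F(\m|_{Q})$ is
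\[ \hat{\omega}(\xi) = \prod_{l = 1}^{n} \int_{U_{l}} e^{-i\xi \cdot \Gamma(x)} \, d\mu(x). \]
Let $|\xi| \geq 3n/\rho$. Choose $j \in \{1,2\}$ with $|\xi_{j}| \geq |\xi|/\sqrt{2}$, and put $\lambda := |\xi_{j}|/2$. Then $\lambda \geq |\xi|/3 \geq n/\rho \geq 1/r_{0}$. By \eqref{eq:axes}, the phase $f := -\xi \cdot \Gamma$ satisfies $|f' + \xi_{j}| \leq |\xi|/3 \leq \lambda$ on $J_{j}$, and hence $\lambda \leq |f'| \leq 3\lambda$ there. Lemma \ref{lem:cramer} bounds each of the $k$ factors with $U_{l} \subset J_{j}$ by $q \cdot \mu([U_{l}]_{\rho/n})$. The remaining factors are at most $\mu(U_{l})$ in modulus, so $|\hat{\omega}(\xi)| \leq q^{k}\m(Q^{+})$. Using the trivial bound for $|\xi| < 3n/\rho$, we obtain
\[ |\hat{\omega}| \leq \big( \mathbf{1}_{B(3n/\rho)} + q^{k} \big) \, \m(Q^{+}) \quad \text{on } \R^{2}. \]
The claim follows by applying \eqref{eq:esseen} to $\omega$.
\end{proof}

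We next average over the position of the cube. Write $\Lambda := q^{-k/2}$, and note that $\Lambda \geq 4$ by \eqref{eq:k}.

\begin{claim}\label{c:growth}
If $\delta \leq r \leq \Delta/\Lambda$, then $\m([E]_{r}) \lesssim k^{4}\Lambda^{-2} \, \m([E]_{\Lambda r})$.
\end{claim}

\begin{proof}
We have $[E]_{r} \subset [E]_{\Lambda r} \subset \Omega$. Since $|\Gamma'| \leq 2$ on the intervals $J_{1},J_{2}$,
\[ F([E]_{r}) \subset B(z,\delta + 2nr) \subset B(z,3nr). \]
Let $\rho := \Lambda r/4 \in [r,\Delta]$, and write $Q_{y} := y + (-\rho,\rho)^{n}$ for $y \in \R^{n}$. If $Q_{y}$ meets $[E]_{r}$, then
\[ Q_{y}^{+} \subset [E]_{r + 3\rho} \subset [E]_{\Lambda r} \subset \Omega. \]
We may then apply Claim \ref{c:cube} with $t := 3nr$. As $nt/\rho = 48k^{2}/\Lambda$ and $q^{k} = \Lambda^{-2}$, this gives
\begin{equation}\label{eq:local} \m([E]_{r} \cap Q_{y}) \lesssim k^{4}\Lambda^{-2} \, \m([E]_{\Lambda r} \cap Q_{y}^{+}). \end{equation}
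If $Q_{y}$ does not meet $[E]_{r}$, then \eqref{eq:local} is trivial. Integrate \eqref{eq:local} over $y \in \R^{n}$ with respect to Lebesgue measure. By Fubini's theorem,
\[ (2\rho)^{n} \, \m([E]_{r}) \lesssim k^{4}\Lambda^{-2}(2\rho)^{n}(1 + \tfrac{1}{n})^{n} \, \m([E]_{\Lambda r}). \]
Since $(1 + 1/n)^{n} \leq e$, the claim follows.
\end{proof}

The implicit constant in Claim \ref{c:growth} is absolute, and \eqref{eq:k} has so far been used only through $\Lambda \geq 4$. Let $C_{0} \geq 4$ be an upper bound for this constant. Now \eqref{eq:k} reads $C_{0}k^{4} \leq \Lambda^{\eta}$, so
\[ \m([E]_{r}) \leq \Lambda^{-(2 - \eta)} \, \m([E]_{\Lambda r}), \qquad \delta \leq r \leq \Delta/\Lambda. \]
Let $N \geq 0$ be the largest integer with $\Lambda^{N}\delta \leq \Delta$. We apply the last inequality $N$ times, starting from $r = \delta$, and use $[E]_{\Delta} \subset \Omega$:
\[ \m(E) \leq \m([E]_{\delta}) \leq \Lambda^{-(2 - \eta)N}\m(\Omega) \leq (\Lambda\delta/\Delta)^{2 - \eta}\mu(J_{1})^{k}\mu(J_{2})^{k}. \]
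This implies \eqref{eq:prop}, because $\Lambda^{2 - \eta} \leq q^{-k}$.
\end{proof}

\section{\texorpdfstring{$L^{2}$}{L2}-flattening and proof of Theorem \ref{thm:main}}\label{s:final}

Let $\eta := \epsilon/5$, and let $k = k(D,\beta,\epsilon)$ be the least integer which satisfies \eqref{eq:k} and $k \geq 2/(s\eta)$. We will prove \eqref{eq:main} with $p := 4k$.

Let us first check \eqref{eq:p}. From \eqref{eq:q} we get $\log(1/q) \geq 1 - q \gtrsim (1 - \beta)/D^{2}$, so $q^{-\eta k/2} \geq e^{ck/M}$ for an absolute constant $c > 0$. Also $2/(s\eta) \lesssim M$. Both requirements are therefore met by the integer $\lceil CM\log(2M) \rceil$, if $C$ is a large absolute constant.

For the rest of the section, implicit constants may depend on $D,\mathfrak{d},\beta,\epsilon,\varphi$. Put $\Delta := R^{-\eta}$. Since $|\hat{\sigma}| \leq 1$, we may assume that $R$ is so large that
\begin{equation}\label{eq:Delta} \Delta \leq r_{0} \quad \text{and} \quad 12A^{2}\sqrt{\Delta} \leq 1. \end{equation}
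Let $\mathcal{I}$ be the family of intervals $[l\Delta,(l + 1)\Delta)$, $l \in \Z$, which meet $\spt \mu$. Their neighbourhoods $[I]_{\Delta}$ lie in $W$, and
\begin{equation}\label{eq:overlap} \sum_{I \in \mathcal{I}} \mu([I]_{\Delta}) \leq 3. \end{equation}
Write $\sigma_{I} := \gamma(\mu|_{I})$, so that $\sigma = \sum_{I \in \mathcal{I}} \sigma_{I}$. We call a pair $(I_{1},I_{2}) \in \mathcal{I}^{2}$ \emph{separated} if $\dist(I_{1},I_{2}) \geq \sqrt{\Delta}$.

\begin{lemma}\label{lem:bilinear}
If $(I_{1},I_{2})$ is separated, then
\[ \|\hat{\sigma}_{I_{1}}\hat{\sigma}_{I_{2}}\|_{L^{2k}(B(R))} \lesssim R^{\epsilon/(2k)}\mu([I_{1}]_{\Delta})\mu([I_{2}]_{\Delta}). \]
\end{lemma}

\begin{proof}
For $j \in \{1,2\}$, write $J_{j} := [I_{j}]_{\Delta}$ and pick $x_{j} \in I_{j}$. By \eqref{eq:curv}, the matrix with unit columns $\gamma'(x_{1}),\gamma'(x_{2})$ has determinant at least $\sqrt{\Delta}/A$ in absolute value. Its inverse $T$ therefore satisfies
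\[ T\gamma'(x_{j}) = e_{j} \quad \text{and} \quad \|T\| \leq 2A/\sqrt{\Delta} \leq 1/\Delta. \]
The map $\Gamma := T \circ \gamma$ satisfies \eqref{eq:axes}, since by \eqref{eq:curv} and \eqref{eq:Delta},
\[ |\Gamma'(x) - e_{j}| \leq \|T\| \cdot A|x - x_{j}| \leq 4A^{2}\sqrt{\Delta} \leq \tfrac{1}{3}, \qquad x \in J_{j}. \]
Let $\nu := (\sigma_{I_{1}} \ast \sigma_{I_{2}})^{\ast k}$ and $\delta := 1/(R\Delta)$, so that $\delta/\Delta = R^{2\eta - 1} \leq 1$. As $T$ is linear, $T\nu$ is the measure appearing in \eqref{eq:prop}. Moreover, $T$ maps $B(z,1/R)$ into $B(Tz,\delta)$. Proposition \ref{prop:main} gives, for every $z \in \R^{2}$,
\[ \nu(B(z,1/R)) \leq (T\nu)(B(Tz,\delta)) \lesssim R^{(2\eta - 1)(2 - \eta)}\mu(J_{1})^{k}\mu(J_{2})^{k}. \]
Here $(2\eta - 1)(2 - \eta) \leq 5\eta - 2 = \epsilon - 2$. Since also $\|\nu\| \leq \mu(J_{1})^{k}\mu(J_{2})^{k}$, we conclude from \eqref{eq:converse} that
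\[ \int_{B(R)} |\hat{\sigma}_{I_{1}}\hat{\sigma}_{I_{2}}|^{2k} \, d\xi = \int_{B(R)} |\hat{\nu}|^{2} \, d\xi \lesssim R^{\epsilon}\mu(J_{1})^{2k}\mu(J_{2})^{2k}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Expand $\hat{\sigma}^{2} = \sum_{I_{1},I_{2} \in \mathcal{I}} \hat{\sigma}_{I_{1}}\hat{\sigma}_{I_{2}}$. By \eqref{eq:frostman}, the contribution of the pairs which are not separated is bounded pointwise by
\[ \sum_{\dist(I_{1},I_{2}) < \sqrt{\Delta}} \mu(I_{1})\mu(I_{2}) \leq \int \mu(B(x,3\sqrt{\Delta})) \, d\mu(x) \lesssim R^{-s\eta/2} \leq R^{-1/k}. \]
The $L^{2k}(B(R))$-norm of this contribution is therefore $\lesssim 1$. For the separated pairs we use the triangle inequality, Lemma \ref{lem:bilinear} and \eqref{eq:overlap}:
\[ \|\hat{\sigma}^{2}\|_{L^{2k}(B(R))} \lesssim 1 + R^{\epsilon/(2k)}\Big( \sum_{I \in \mathcal{I}} \mu([I]_{\Delta}) \Big)^{2} \lesssim R^{\epsilon/(2k)}. \]
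Raising both sides to the power $2k$ gives \eqref{eq:main} with $p = 4k$.
\end{proof}

\end{document}
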